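# Unique Assignment of the Silent Vibrations of C$_{60}$ and Their Eigenvectors from Powder Scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the 46 vibrational modes of C$_{60}$ can be assigned uniquely without a calculated force field. In the standard harmonic description of coherent one-phonon scattering, the $Q$ dependence of the powder intensity of a single level determines its symmetry species, its parity and its eigenvectors. This holds for every icosahedral force field, of any range, with no exceptional modes. The inversion consists of linear algebra followed by a choice among at most eight candidates. A resolved powder spectrum therefore determines all 151 harmonic force constants, whereas a complete table of assigned frequencies leaves 105 of them free. The result is a uniqueness theorem, and no new data are reported.

PACS: 63.20.-e, 78.70.Nx, 33.20.Tp

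## I. Introduction

The 174 vibrations of the icosahedral C$_{60}$ molecule fall into 46 levels [1],

$$2A_g+3F_{1g}+4F_{2g}+6G_g+8H_g+A_u+4F_{1u}+5F_{2u}+6G_u+7H_u .$$

The $F_{1u}$ levels are IR-active and the $A_g$ and $H_g$ levels are Raman-active. The other 32 are silent, and their symmetry labels have had to be inferred indirectly.

In this work we prove that the powder-averaged coherent scattering intensity of a level fixes its label. It also fixes the displacement of every atom, and so the whole spectrum fixes the harmonic force field.

Several groups approached the silent modes through weak combination lines. Dong *et al.* [2] and Wang *et al.* [3] started from a force-constant model. Martin *et al.* [4] used no model, and found 46 fundamentals that fit about 300 IR and Raman lines. They pointed out that their solution was not unique, even with the neutron peak positions as a constraint. Later tables [5–7] were guided by first-principles calculations. Parker *et al.* [8] combined neutron and optical spectra with periodic density-functional theory and reached an assignment different from all earlier ones. Anharmonic calculations of the combination bands are now also available [9]. The closest earlier work is that of Heid *et al.* [10], who compared measured neutron intensities with those of calculated eigenvectors. For other solids, force constants have been estimated from powder data by model fitting [11] and machine learning [12], and the limits of such fits have been examined [13].

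The present study differs from these in what it establishes. Agreement with a calculation shows that one assignment is compatible with the data. We show that no second assignment can have the same powder pattern, and we know of no earlier proof of this for the labels or the eigenvectors. The conclusion is not automatic, since both the phase of the scattering amplitude and the direction of $\mathbf Q$ are lost.

Three tools are taken from earlier work. The expansion of powder scattering in atom pairs is standard [14]. The recovery of irreducible blocks, up to signs, from an autocorrelation on a group is used in phase retrieval [15]. So is the reduction of uniqueness and stability to the nonsingularity of a bilinear map [16]. Our main task is to prove this nonsingularity for C$_{60}$.

Section II sets out the model and finds the quantities that a powder pattern measures. Section III proves uniqueness, gives the assignment procedure and compares it with the use of frequencies alone.

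## II. Scattering Model

We consider independent, randomly oriented harmonic molecules with $I_h$ symmetry and known geometry. All atoms have the same mass $M$ and the same isotropic Debye–Waller factor. A *level* is an irreducible eigenspace of the dynamical matrix, with frequency $\omega>0$, degeneracy $d$ and orthonormal eigenvectors $\mathbf e^\mu$. Its coherent one-phonon intensity is proportional to $e^{-2W(Q)}[1+n(\omega)]S(Q)/\omega$ [17], where

$$S(Q)=\Big\langle\sum_{\mu=1}^d\Big|\sum_{a=1}^{60}\mathbf Q\cdot\mathbf e^\mu_a\,e^{i\mathbf Q\cdot\mathbf R_a}\Big|^2\Big\rangle \tag{1}$$

and the brackets average over the direction of $\mathbf Q$. We take $S(Q)$ as the data. The scale factor common to all levels can be calibrated on one known level, such as $H_g(1)$.

### A. Shells of the Cage

Let $b_5$ be the length of a pentagon edge and $b_6$ that of an edge shared by two hexagons. We assume

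$$1<b_5/b_6\le1.08 . \tag{2}$$

The measured ratio is about 1.04 [18].

The atoms lie in the directions $u+qv$, where $(u,v)$ runs over ordered pairs of adjacent vertices of a unit icosahedron and $q=b_5/(b_5+b_6)$. Two vertices have scalar product $\pm1$ or $\pm1/\sqrt5$. Fix $(u,v)$, and let $u'$ run over $u$ and its five neighbors. This gives 30 atoms $(u',v')$, and the other 30 are their antipodes. The values of $\sqrt5\,(u+qv)\cdot(u'+qv')$ are those of Table I and their negatives.

**Table I.** Scalar products with a reference atom, and the number $N$ of atoms having each value.

| Value | $N$ | at $q=0.51$ |
|---|---|---|
| $\sqrt5+2q+\sqrt5q^2$ (the atom itself) | 1 | 3.84 |
| $1+2\sqrt5q+q^2$ | 1 | 3.54 |
| $\sqrt5+2q+q^2$ | 2 | 3.52 |
| $\sqrt5+2q-q^2$ | 2 | 3.00 |
| $1+(\sqrt5+1)q+q^2$ | 4 | 2.91 |
| $1+2q+\sqrt5q^2$ | 2 | 2.60 |
| $1+(\sqrt5-1)q+q^2$ | 4 | 1.89 |
| $1+2q-q^2$ | 2 | 1.76 |
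| $1+q^2$ | 4 | 1.26 |
| $1-q^2$ | 4 | 0.74 |
| $\sqrt5q^2+2q-1$ | 2 | 0.60 |
| $q^2+2q-1$ | 2 | 0.28 |

Subtracting successive rows shows that the entries are positive and strictly decreasing for $1/2<q\le0.52$, which covers Eq. (2). In particular, the second and third rows differ by $(\sqrt5-1)(2q-1)$. There are thus 23 distinct interatomic distances $\ell_1<\dots<\ell_{23}$. We call the $N_j$ atoms at distance $\ell_j$ from a given atom its $j$th *shell*.

The permutation representation on the atoms is

$$A_g+F_{1g}+F_{2g}+2G_g+3H_g+2F_{1u}+2F_{2u}+2G_u+2H_u .$$

A species of multiplicity $m$ contributes $m(m+1)/2$ invariant symmetric $60\times60$ matrices, making 24 in all. One of these is the identity, so unordered pairs of distinct atoms form 23 orbits. Hence *all pairs at the same distance are equivalent under $I_h$*.

### B. Description of a Level

Let $\phi=(1+\sqrt5)/2$. We take the fivefold axes along $(\phi,\pm1,0)$ and its cyclic permutations. The reference atom is at $R\,r$, where $r$ is the unit vector along

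$$(1,\tau,0),\qquad \tau=\frac{1-q}{\phi(1+q)},\qquad 0<\tau<\phi^{-1}.$$

Let $n=(0,0,1)$ and $t=n\times r$, so that $(r,t,n)$ is a right-handed frame. Each atom is at $R\,gr$ for exactly one $g$ in the rotation group $I$. The twofold rotation $s$ about $n$ sends $r$ to $-r$.

Let a level have species $\Gamma\in\{A,F_1,F_2,G,H\}$ under $I$, with real orthogonal matrices $D(g)$. By symmetry, the displacement of atom $gr$ in eigenvector $\mu$ is column $\mu$ of

$$U_gE/\sqrt{60},\qquad U_gE=g\,E\,D(g)^T .$$

Here $E$ is a real $3\times d$ matrix with $|E|^2={\rm tr}\,E^TE=d$. The level fixes $E$ up to sign. The projector $P$ onto the level has $3\times3$ entries

$$P(gr,hr)=(U_gE)(U_hE)^T/60 .$$

Parity is expressed by $U_sE=\eta E$, with $\eta=-1$ for even modes and $\eta=+1$ for odd modes.

The matrix $E$ belongs to $F_1\otimes\Gamma$, whose decomposition is given in Table II. No species occurs twice. We write $E_\beta$ for the component, or *block*, of species $\beta$, identified isometrically with a vector of that species. A superscript $\pm$ denotes the subspace on which $s=\pm1$, so that $E_\beta\in\beta^\eta$. The block $E_A$ is a rigid translation, and vanishes for a vibration.

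**Table II.** Blocks of a level, and dimensions of the eigenspaces of $s$.

| $\Gamma$ | $F_1\otimes\Gamma$ | $\dim\Gamma^+$ | $\dim\Gamma^-$ |
|---|---|---|---|
| $A$ | $F_1$ | 1 | 0 |
| $F_1$ | $A+F_1+H$ | 1 | 2 |
| $F_2$ | $G+H$ | 1 | 2 |
| $G$ | $F_2+G+H$ | 2 | 2 |
| $H$ | $F_1+F_2+G+H$ | 3 | 2 |

We also use

$$\rho=E^Tr,\qquad \Pi E=r\rho^T,\qquad JE=r\times E,$$

where the cross product acts on each column. The vector $\rho\in\Gamma^{-\eta}$ is the radial amplitude, and we call $E$ *tangential* if $\rho=0$. The operator $\Pi$ preserves $\eta$, and $J$ reverses it. On tangential matrices $J^2=-1$.

### C. Quantities Measured by the Powder Pattern

For $h\in I$ define

$$T(h)={\rm tr}\,E(U_hE)^T,\qquad \Lambda(h)=(hr-r)^TE(U_hE)^T(hr-r).$$

Both are unchanged by symmetry operations and by exchange of the two atoms, so both are constant on shells. Let $T_j$ and $\lambda_j$ be the values of $T$ and $\Lambda/|hr-r|^2$ on shell $j$. Averaging each pair term of Eq. (1) about its own axis gives

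$$\frac{S(Q)}{Q^2}=\frac{T(1)}{3}+\sum_{j=1}^{23}N_j\int_0^1\Big[c^2\lambda_j+\frac{1-c^2}{2}(T_j-\lambda_j)\Big]\cos(Q\ell_jc)\,dc . \tag{3}$$

The 47 functions of $Q$ multiplying $T(1)$, $T_j$ and $\lambda_j$ are linearly independent on any interval. To see this, suppose the right side vanishes on an interval. It is analytic, so it vanishes everywhere, and $Q\to\infty$ gives $T(1)=0$. What remains is the cosine transform of

$$\sum_{j:\ \ell_j>x}\frac{N_j}{2\ell_j}\Big[T_j-\lambda_j+(3\lambda_j-T_j)\frac{x^2}{\ell_j^2}\Big],\qquad x>0,$$

which must therefore be zero. The range $\ell_{22}<x<\ell_{23}$ gives $T_{23}=\lambda_{23}=0$, and the other shells follow in descending order.

The determinant of the 47 functions at 47 points is then a nonzero analytic function of those points. Thus $S$ at almost any 47 points of the interval determines $T(h)$ and $\Lambda(h)$ for all $h$, with $\Lambda(1)=0$ by definition. In particular it gives the degeneracy and parity:

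$$d=T(1),\qquad \eta=T(s)/T(1). \tag{4}$$

Next expand $\Lambda$, using

$$(r'\cdot e)(r\cdot e')=(r\cdot r')(e\cdot e')-(r\times e)\cdot(r'\times e')$$

with $r'=hr$ and with $e,e'$ corresponding columns of $E$ and $U_hE$. The result is

$$\Lambda(h)+(r\cdot hr)\,T(h)=B(h)-C(h),$$

$$B(h)=\langle E,U_h\Pi E\rangle+\langle \Pi E,U_hE\rangle,\qquad C(h)=\rho\cdot D(h)\rho-\langle JE,U_hJE\rangle,$$

where $\langle E,E'\rangle={\rm tr}\,E^TE'$. Since $B(hs)=\eta B(h)$ and $C(hs)=-\eta C(h)$, the data determine $B$ and $C$ separately.

Finally apply the transform $f\mapsto(d_\beta/60)\sum_hf(h)D_\beta(h)$ to $T$, $B$ and $C$, where $d_\beta$ and $D_\beta$ are the dimension and matrices of species $\beta$. Write $a\odot b=ab^T+ba^T$. By the orthogonality relations, the powder pattern determines, for every $\beta$, the three matrices

$$E_\beta E_\beta^T, \tag{5a}$$

$$E_\beta\odot(\Pi E)_\beta, \tag{5b}$$

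$$\delta_{\beta\Gamma}\,\rho\rho^T-(JE)_\beta(JE)_\beta^T . \tag{5c}$$

A block absent from Table II counts as zero. These matrices are obtained without knowing $\Gamma$.

## III. Discussion and Mode Assignments

Our main result is the following.

**Theorem.** *Let the cage satisfy Eq. (2). Consider two levels belonging to the same or to different $I_h$-symmetric force fields. If their functions $S(Q)$ agree on an interval, then they have the same species, the same parity and the same projector $P$. Agreement at almost any fixed set of 47 points of the interval is enough.*

*Consequently, when the 46 frequencies are distinct, the one-phonon powder spectrum determines the assignment of every level and the full force-constant matrix $\Phi=M\sum_k\omega_k^2P_k$.*

Equation (4) already gives the parity and, unless $d=3$, the species. Equation (5a) gives each block up to sign. It remains to distinguish $F_1$ from $F_2$ and to fix the relative signs. Both steps depend on how the blocks couple to the radial direction.

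### A. Coupling to the Radial Direction

Define the linear map $K_{\Gamma\to\beta}\,\rho=(r\rho^T)_\beta$, which reverses the sign of $s$. Because Table II has no repeated species, this map is unique up to scale, and $K_{\beta\to\Gamma}$ is a nonzero multiple of its transpose. If $E$ lies in the single block $\beta$, then

$$\rho=K_{\Gamma\to\beta}^TE_\beta . \tag{6}$$

We identify a vector $w$ with the linear form $w\cdot(x,y,z)$. Elements of $H$ are then traceless quadratic forms, or equivalently traceless symmetric matrices. A subscript 0 denotes the traceless part. The rotation generator $L_w$ acts on a linear form by $L_wv=w\times v$, and on products by the product rule.

We need four facts.

*i.)* The maps $F_1\to H$, $F_2\to G$, $F_2\to H$, $G\to G$ and $G\to H$ are injective. The kernel of $F_1\to F_1$ is spanned by $r$, and that of $H\to H$ by $(r^2)_0$.

*ii.)* The map $G\to F_2$ is injective on $G^+$, and $H\to G$ is injective on $H^-$.

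*iii.)* On $H^+$, each of the four maps $H\to\beta$ is onto $\beta^-$ and has a one-dimensional kernel. No two kernels are parallel. The only orthogonal pair is that of $\beta=F_1$ and $\beta=H$.

*iv.)* On $H^-$, the maps to $G$ and $H$ are injective. The maps to $F_1^+$ and $F_2^+$ are onto, with one-dimensional kernels that are neither parallel nor orthogonal.

*Proof.* Up to scale, $F_1\to F_1$ is $\rho\mapsto r\times\rho$, $F_1\to H$ is $\rho\mapsto(r\rho)_0$, and $H\to H$ is $L_r$. Their kernels are as stated.

For $G\to G$, the antisymmetric square of $G$ is $F_1+F_2$. The group acts on $G$ by proper rotations, so these two summands are the self-dual and anti-self-dual $4\times4$ matrices. Every nonzero matrix of either kind is invertible.

The matrices of $F_2$ follow from those of $F_1$ by the substitution $\phi\to-1/\phi$. This sends the axes $u=(\phi,\pm1,0)$ to multiples of $u'=(1,\mp\phi,0)$, and likewise for their cyclic permutations. The six matrices $uu'^T$ are permuted by $I$, sum to zero and span the $H$ block of $F_1\otimes F_2$. That block therefore consists of the matrices with

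$${\rm tr}\,E=0,\quad E_{xy}=-\phi^2E_{yx},\quad E_{yz}=-\phi^2E_{zy},\quad E_{zx}=-\phi^2E_{xz}. \tag{7}$$

For $E=r\rho^T$ these conditions give $\rho_z=0$, $\rho_y=-\phi^2\tau\rho_x$ and $(1-\phi^2\tau^2)\rho_x=0$. Thus $\rho=0$, and $F_2\to G$ is injective.

The harmonic cubics form $F_2+G$. Consider

$$p_0=xyz,\qquad p_1=x(x^2-\phi^2y^2-\phi^{-2}z^2),\qquad f_1=x(x^2+3\phi^{-1}y^2-3\phi z^2),$$

with $p_2,p_3,f_2,f_3$ obtained by cycling $x\to y\to z$. All seven are harmonic. The $p_i$ vanish on all six fivefold axes and $f_1$ does not, so the $p_i$ span $G$. The $f_i$ are orthogonal to them in the invariant product $p(\partial)f$, and so span $F_2$.

Both maps into $H$ are given by the derivative $\partial$ along $(1,\tau,0)$. Write an element of $H^+$ by its matrix entries $(h_{xx},h_{yy},h_{zz};h_{xy})$. Then

$$\partial p_1=(3,-\phi^2,-\phi^{-2};-\phi^2\tau),\qquad \partial p_2=(-\phi^{-2}\tau,3\tau,-\phi^2\tau;-\phi^{-2}),$$

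$$\partial f_1=3(1,\phi^{-1},-\phi;\phi^{-1}\tau),\qquad \partial f_2=3(-\phi\tau,\tau,\phi^{-1}\tau;-\phi).$$

The remaining derivatives lie in $H^-$:

$$\partial p_0=z(\tau x+y),\quad \partial p_3=-2z(\phi^2x+\phi^{-2}\tau y),\quad \partial f_3=6z(\phi^{-1}x-\phi\tau y).$$

For $0<\tau<\phi^{-1}$ the four $\partial p_i$ are independent, and so are the three $\partial f_i$. This completes *i.)*.

Fact *ii.)* follows by transposing the injective maps $F_2^-\to G^+$ and $G^+\to H^-$, which act between spaces of dimension two. The ranks in *iii.)* and *iv.)* follow from *i.)* and Table II in the same way.

The two kernels in *iv.)* are the orthogonal complements of $z(x+\tau y)$ and $z(\phi^{-1}x-\phi\tau y)$. They are parallel only for $\tau=0$ and orthogonal only for $\tau=\phi^{-1}$.

The kernels in *iii.)* are spanned by

$$k_{F_1}=(1+\tau^2)(t^2-n^2),\qquad k_H=(1+\tau^2)(r^2)_0,$$

$$k_{F_2}=\big(-\phi-2-(2\phi-3)\tau^2,\ \ 2\phi+1-(3-\phi)\tau^2,\ \ 1-\phi+\phi\tau^2;\ \ 3\tau\big),$$

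$$k_G=\big(3\phi-4+(6\phi+5)\tau^2,\ \ 11-6\phi-(3\phi+1)\tau^2,\ \ 3\phi-7-(3\phi+4)\tau^2;\ \ 12\tau\big).$$

Here $k_{F_2}$ is orthogonal to $\partial f_1,\partial f_2$, and $k_G$ to $\partial p_1,\partial p_2$, in the product $h\cdot h'={\rm tr}\,hh'$. With $\Delta=\phi^{-2}-\tau^2>0$ we find

$$k_{F_2}\cdot k_{F_1}=3\phi^{-1}\Delta(\phi^4+\tau^2),\qquad k_{F_2}\cdot k_H=-\sqrt5\,\phi^{-1}\Delta(\phi^4-\tau^2),$$

$$k_G\cdot k_{F_1}=9\phi^2\Delta^2,\qquad k_G\cdot k_H=\sqrt5\,\phi^2(\phi^4-\tau^2)(\phi^{-8}+\tau^2),$$

$$k_G\cdot k_{F_2}=6\phi\Delta(1+\tau^2),\qquad k_{F_1}\cdot k_H=0 .$$

Only the last product vanishes. The signs of the products with $k_{F_1}$ and $k_H$ show that no two of the four vectors are parallel. ∎

### B. Symmetry Species

Suppose an $F_2$ level $E$ had the same pattern as an $F_1$ level. For an $F_1$ level, matrices (5a) and (5c) vanish at $\beta=F_2$ and $\beta=G$. For $E$ this implies

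$$E_G=0,\qquad \rho=0,\qquad (JE)_G=0 .$$

Being tangential, $E=ta^T+nb^T$ for some vectors $a,b$. Hence

$$E+iJE=mc^T,\qquad m=t+in,\quad c=a-ib . \tag{8}$$

Both $E$ and $JE$ lie in the $H$ block, so $mc^T$ satisfies Eq. (7). No Cartesian component of $m$ vanishes. The ratios $\gamma_i=c_i/m_i$ then obey

$$\gamma_y=-\phi^2\gamma_x,\qquad \gamma_z=-\phi^2\gamma_y,\qquad \gamma_x=-\phi^2\gamma_z .$$

This forces $c=0$ and $E=0$, a contradiction. Together with Eq. (4), this shows that the pattern determines the species.

### C. Eigenvectors

Let $E$ and $E'$ have the same species, parity and pattern. Put $\xi=E-E'$ and $\zeta=E+E'$, with radial amplitudes $\rho_\xi$ and $\rho_\zeta$. Equality of the matrices (5) gives, for all $\beta$,

$$\xi_\beta\odot\zeta_\beta=0, \tag{9a}$$

$$\xi_\beta\odot(\Pi\zeta)_\beta+\zeta_\beta\odot(\Pi\xi)_\beta=0, \tag{9b}$$

$$\delta_{\beta\Gamma}\,\rho_\xi\odot\rho_\zeta=(J\xi)_\beta\odot(J\zeta)_\beta . \tag{9c}$$

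We assume that $\xi$ and $\zeta$ are both nonzero and derive a contradiction.

A product $a\odot b$ vanishes only if $a$ or $b$ does. Equation (9a) thus says that $\xi$ and $\zeta$ have no block in common. This already settles $\Gamma=A$, which has a single block. Equation (9b) now gives

$$\zeta_\beta\ne0\ \Rightarrow\ K_{\Gamma\to\beta}\,\rho_\xi=0, \tag{10}$$

and the same with $\xi$ and $\zeta$ exchanged.

**First step: $\xi$ and $\zeta$ are tangential.** Suppose that $\rho_\xi\neq0$. We treat each species in turn.

*$\Gamma=F_2$.* Both maps out of $F_2$ are injective, which contradicts Eq. (10).

*$\Gamma=G$.* By *i.)* and Eq. (10), $\zeta$ lies in the $F_2$ block. Then $\rho_\zeta\ne0$ by Eq. (6), since $F_2\to G$ is injective. Exchanging roles puts $\xi$ in the $F_2$ block too, which is impossible.

*$\Gamma=F_1$.* The $A$ block of a vibration vanishes. By *i.)* and Eq. (10), $\zeta$ lies in the $F_1$ block and $\rho_\xi$ is parallel to $r$. Hence $\eta=+1$ and $\zeta_{F_1}$ is parallel to $n$, so $\rho_\zeta\ne0$. Exchanging roles again puts $\xi$ in the same block as $\zeta$.

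*$\Gamma=H$.* By *iii.)*, *iv.)* and Eq. (10), $\zeta$ lies in a single block $\beta$ whose map is onto and has a kernel spanned by $\rho_\xi$. By Eq. (6), $\rho_\zeta$ is nonzero and orthogonal to $\rho_\xi$. Exchanging roles, $\xi$ lies in another single block, whose kernel is spanned by $\rho_\zeta$. The two kernels are orthogonal, so the blocks are $F_1$ and $H$. We may take $\xi$ in the first and $\zeta$ in the second.

Let $e_i$ be the Cartesian unit vectors and $L_i=L_{e_i}$. Since $\sum_iL_i^2=-6$ on $H$, the $H$ block of $\sum_ie_i\otimes E_i$ is $6^{-1/2}\sum_iL_iE_i$. The two vectors have the forms

$$\xi=\sum_ie_i\otimes(e_iv)_0,\qquad \zeta=\sum_ie_i\otimes L_ik,$$

with $v\in F_1$ and $k\in H$. Then $\rho_\xi=(rv)_0$ and $\rho_\zeta=L_rk$. Because $\rho_\xi$ is parallel to $(r^2)_0$, we may rescale so that $v=r$. Now

$$\sqrt6\,(J\xi)_H=L_n(tr)-L_t(nr)=t^2+n^2-2r^2=-3\rho_\xi,$$

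$$\sqrt6\,(J\zeta)_H=(L_nL_t-L_tL_n)k=-\rho_\zeta .$$

Equation (9c) becomes $\rho_\xi\odot\rho_\zeta=\tfrac12\,\rho_\xi\odot\rho_\zeta$, which is false.

Thus $\rho_\xi=0$ in every case, and by symmetry $\rho_\zeta=0$.

**Second step: the tangential case.** Equation (9c) now says that $J\xi$ and $J\zeta$ also have no block in common. The conditions on the pair $(\xi,\zeta)$ are therefore the same as those on $(J\xi,J\zeta)$. Since $J$ reverses $\eta$, we may choose the parity as convenient.

*$\Gamma=F_2$.* Take $\eta=+1$. One of the two vectors lies in the block $G^+$. By *ii.)* and Eq. (6) it cannot be tangential.

*$\Gamma=G$.* Take $\eta=-1$. There are three blocks, so one vector lies in a single block $F_2^-$, $G^-$ or $H^-$. By *i.)*, *ii.)* and Eq. (6) it cannot be tangential.

*$\Gamma=F_1$.* Take $\eta=-1$. One vector is an antisymmetric matrix and the other is symmetric. Being tangential, they are multiples of $tn^T\mp nt^T$. Their images under $J$ are multiples of $nn^T\pm tt^T$. Both images have a nonzero $H$ block, a contradiction.

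*$\Gamma=H$.* Take $\eta=-1$. The general tangential vector is

$$t\otimes\big[a_0(2r^2-t^2-n^2)+2a_1rt+a_2(t^2-n^2)\big]+n\otimes\big[2b_1rn+2b_2tn\big].$$

The $F_1$ block of $\sum_ie_i\otimes E_i$ is proportional to $\sum_iE_ie_i$, with $E_i$ acting as a matrix. With $w=a_2+b_2$, and up to fixed nonzero factors,

$$\xi_{F_1}=(a_1+b_1)\,r+(w-a_0)\,t,$$

$$\xi_H=(3a_0+w)\,rn+(a_1-b_1)\,tn,$$

$$(J\xi)_H=(3a_0-w)\,rt+a_1(t^2-r^2)+b_1(n^2-r^2).$$

The same formulas hold for $\zeta$. They show that a tangential vector with neither an $F_1$ nor an $H$ block is a multiple of

$$\psi=t\otimes(t^2-n^2)-n\otimes2tn .$$

At least one of $J\xi$ and $J\zeta$ has no $H$ block, say $J\xi$. Then $a_1=b_1=0$ and $w=3a_0$. If $a_0=0$, then $\xi$ is a multiple of $\psi$. If $a_0\neq0$, then $\xi$ has both an $F_1$ and an $H$ block, so $\zeta$ is a multiple of $\psi$. After renaming, we may assume $\zeta=\psi$.

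Both $\psi$ and $J\psi$ are gradients of harmonic cubics, so they lie in $F_2+G$. They are tangential, so by *i.)* and Eq. (6) each has nonzero components in both blocks. It follows that $\xi$ and $J\xi$ lie in $F_1+H$.

As in Eq. (8), write $\xi+iJ\xi=m\otimes c$, where $c$ is now a complex traceless quadratic form. Its $F_2+G$ component is the harmonic part of the cubic $mc$, and this vanishes. Hence $x^2+y^2+z^2$ divides $mc$. That polynomial is irreducible, so it divides $c$. Since $c$ is traceless, $c=0$ and $\xi=0$, a contradiction.

In all cases $E'=\pm E$, so the projectors agree. This proves the theorem. ∎

### D. Assignment Procedure and Comparison with Frequency Data

The proof gives the following procedure for each resolved level.

1. Solve the linear equations (3) for $T$ and $\Lambda$.
2. Read the degeneracy and parity from Eq. (4).
3. Obtain each block $E_\beta$, up to sign, from Eq. (5a).
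4. List the relative signs, for both $F_1$ and $F_2$ when $d=3$. By Table II there are at most eight candidates.
5. Keep the candidate that reproduces $\Lambda$. By the theorem there is exactly one.

**Stability.** Fix 47 admissible points, and let $\mathbf S$ be the vector of intensities there. There is a constant $\kappa>0$, depending only on these points and the geometry, such that any two levels satisfy

$$|\mathbf S-\mathbf S'|\ge\kappa\,\|P-P'\| \tag{11}$$

in the Frobenius norm.

For equal species and parity, $\mathbf S-\mathbf S'$ is bilinear in $\xi$ and $\zeta$. Section III C did not use the normalization of $E$, so this bilinear map vanishes only when $\xi$ or $\zeta$ does. By compactness its norm is at least a constant times $|\xi||\zeta|$. The formula for $P$ gives $\|P-P'\|\le|\xi||\zeta|$. For unequal species or parity, the possible values of $\mathbf S$ form disjoint compact sets, while $\|P-P'\|$ is bounded. This proves Eq. (11).

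Both bounds survive a sufficiently small change of the quadratic forms that define $\mathbf S$. Uniqueness therefore persists under a sufficiently small, known Debye–Waller anisotropy or $Q$ broadening.

**Unresolved levels.** Equation (3) is additive. For any group of overlapping levels containing $n_g$ even and $n_u$ odd vibrations, it gives $T(1)=n_u+n_g$ and $T(s)=n_u-n_g$. The even and odd densities of states can thus be separated at any energy resolution.

**What frequencies leave undetermined.** A species occurring $m$ times among the vibrations carries $m(m+1)/2$ force constants, of which $m$ are fixed by its frequencies. The multiplicities in Section I give 151 constants, with 105 left free. Even a correct and complete table of assigned fundamentals is therefore shared by a 105-parameter family of force fields. All members have the same sum frequencies and the same selection rules. The incoherent approximation to neutron scattering keeps only the term $d/3$ of Eq. (3), so it cannot separate them either. The coherent terms separate them all.

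Equation (4) also gives a test for existing tables. Multiplying ${\rm tr}\,P_k(r,-r)=\eta_kd_k/60$ by $\omega_k^2$ and summing yields

$$\sum_{\rm odd}d_k\omega_k^2-\sum_{\rm even}d_k\omega_k^2=\frac{60}{M}\,{\rm tr}\,\Phi(r,-r).$$

For Table II of Ref. [4], taking the first entry of each split line, the odd and even sums are $87.2\times10^6$ and $105.2\times10^6$ cm$^{-2}$. Read as a harmonic spectrum, that table requires ${\rm tr}\,\Phi(r,-r)\approx-210$ N/m between opposite atoms, 7.1 Å apart. This is about half the stiffness of a C–C single bond. A set of fundamentals can thus fit the combination lines and still imply an implausible force field.

## IV. Conclusions

We have proved that the coherent powder pattern of a vibrational level of C$_{60}$ determines its species, parity and eigenvectors, for every icosahedral harmonic force field. The assignment left ambiguous by combination-line fits, and later made with the help of calculated force fields, has a unique solution in terms of scattering data. The same data determine all 151 force constants.

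We have not applied the inversion to measured spectra, and we offer no revised table of frequencies. The full theorem requires individually resolved levels and a separated one-phonon signal. It neglects anharmonicity, isotopic disorder and intermolecular coupling. We have also shown only that $\kappa$ is positive, and have not evaluated it. The two closest shell distances differ by about 0.01 Å, so the precision needed over a practical range of $Q$ may be high. That requirement depends only on the known geometry and the sampled values of $Q$, and can be computed before a measurement is made.
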